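\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\parindent 0cm
\parskip 4pt
\title{Efficient designs for dose finding trials with correlated outcomes and unknown covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $D$-optimal design for a trial with several outcomes, such as efficacy and toxicity, depends on their covariance matrix, which is rarely known in advance. We determine how much efficiency must be given up for this reason. For two outcomes with separate parameters, arbitrary regression models and an arbitrary design space, the maximizer of an explicit concave criterion has $D$-efficiency at least $4/5$ for all covariance matrices simultaneously. This constant is sharp, and we find its exact value for every combination of model dimensions. For $m$ outcomes the best possible guarantee is $m^{-1+o(1)}$. No such deterioration occurs for rational models, which include polynomials and the Michaelis-Menten and Emax models. Here the efficiency of an explicit design is bounded below by an absolute constant, for any number of outcomes. A second explicit design is also robust with respect to the nonlinear parameters, and its guarantee over the class of full rational models is optimal up to a factor of six.
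\end{abstract}

\section{Introduction}

Optimal design for experiments with several responses goes back to Draper and Hunter (1966) and Fedorov (1972). An important application is dose finding, where efficacy and toxicity are measured on the same patient and follow different dose response curves. With a single response the error variance has no influence on the optimal design. With several responses the covariance matrix does have an influence, and at the planning stage little is usually known about it.

Dette et al.\ (2016) studied this problem for bivariate linear, quadratic, Michaelis-Menten and Emax models, with and without an active control. They bounded the number of doses in an optimal design. They also showed that the best minimally supported design is free of the covariance matrix when the two curves have equally many parameters. Such a design can nevertheless be poor: in one of their examples its $D$-efficiency falls from $0.96$ to $0.34$ as the correlation rises from $0.1$ to $0.9$. They close by asking for methods that allow for uncertainty about the unknown parameters.

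In special cases, notably for nested linear models, the $D$-optimal design itself is free of the covariance matrix [see Krafft and Schaefer (1992), Bischoff (1993) and Soumaya et al.\ (2015)]. In general it is not [see Chang et al.\ (2001)]. One can then compute designs for a guessed matrix [Wong et al.\ (2019)], estimate the matrix sequentially [Wijesinha and Khuri (1987)], or minimize the worst loss over a neighbourhood of a guess [Gao and Zhou (2019)]. We are not aware of a result that says, for general models, how efficient a single design can be for \emph{all} covariance matrices.

This paper answers that question. For two outcomes the loss never needs to exceed $20\%$, whatever the models, and there are models for which this loss cannot be avoided. For $m$ outcomes an efficiency of $1/m$ is easy to achieve, and we prove that the exponent in this bound cannot be improved. For rational dose response models, in contrast, the loss stays bounded as $m$ grows.

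Section 2 fixes the model and notation. The main results are stated in Section 3 and are carried over to active-controlled trials in Section 4. Section 5 contains examples and Section 6 some open questions. The proofs of the theorems are given in Section 7.

\section{Optimal designs for multivariate outcomes}

Let $\X$ be a compact metric space, for example a dose range $[L,R]$. Different patients are independent, and a patient treated at $x\in\X$ yields
\[
Y\sim\mathcal N_m\big((\eta_1(x,\theta_1),\dots,\eta_m(x,\theta_m))^T,\Sigma\big),
\]
where $\Sigma$ is positive definite. Each outcome has its own parameter $\theta_i\in\R^{p_i}$, and we put $p=p_1+\dots+p_m$. Unless stated otherwise, the $\theta_i$ are fixed at nominal values. We assume that $f_i=\partial\eta_i/\partial\theta_i$ is continuous in $x$ and has linearly independent components. Their span is denoted by $V_i$.

A design $\xi$ is a probability measure on $\X$. With $\Sigma^{-1}=(\sigma^{ij})$, its information matrix for the mean parameters is
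\[
M(\xi,\Sigma)=\Big(\sigma^{ij}\int f_if_j^T\,d\xi\Big)_{i,j=1}^m .
\]
By Carath\'eodory's theorem, every design can be replaced by a finitely supported one that has the same information matrix for all $\Sigma$. The $D$-efficiency of $\xi$ is
\[
\eff(\xi,\Sigma)=\Big(\frac{\det M(\xi,\Sigma)}{\max_\zeta\det M(\zeta,\Sigma)}\Big)^{1/p}.
\]
We look for designs with a large value of $\inf_\Sigma\eff(\xi,\Sigma)$. This is a standardized maximin criterion in the sense of Dette (1997).

The matrix $M(\xi,\Sigma)$ represents the quadratic form $\int g^T\Sigma^{-1}g\,d\xi$ on $V=V_1\times\dots\times V_m$. If it is nonsingular and $g_1,\dots,g_p$ is an orthonormal basis for this form, the sensitivity function is $d(x,\xi)=\sum_jg_j(x)^T\Sigma^{-1}g_j(x)$. It can only increase when $V$ is enlarged. Since $\int d(x,\xi)\,d\zeta(x)=\tr\{M(\xi,\Sigma)^{-1}M(\zeta,\Sigma)\}$, the arithmetic-geometric mean inequality gives the standard bound
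\begin{equation}\label{atwood}
\eff(\xi,\Sigma)\ge \frac{p}{\max_x d(x,\xi)}
\end{equation}
[see Atwood (1969)]. For $m=1$, a $D$-optimal design satisfies $\max_xd(x,\xi)=p$ by the equivalence theorem [see Fedorov (1972)].

\section{Designs that do not depend on the covariance matrix}

\subsection{Two outcomes}

Let $m=2$ and let $\rho$ be the correlation. Write $M_i=\int f_if_i^Td\xi$ and $M_{12}=\int f_1f_2^Td\xi$. Up to a factor that does not involve $\xi$, the determinant of $M(\xi,\Sigma)$ equals
\[
\Phi_\rho(\xi)=\det\begin{pmatrix}M_1&\rho M_{12}\\ \rho M_{12}^T&M_2\end{pmatrix},\qquad |\rho|<1,
\]
which is even in $\rho$. Let $M_+(\xi)$ and $M_\cap(\xi)$ be the Gram matrices in $L^2(\xi)$ of fixed bases of $V_1+V_2$ and $V_1\cap V_2$, an empty determinant being $1$. We define
\[
\Phi_1(\xi)=\det M_+(\xi)\,\det M_\cap(\xi),\qquad p_0=\dim(V_1\cap V_2),\qquad q=\min(p_1,p_2)-p_0 .
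\]
The function $\Phi_1$ describes the limit of perfect correlation. Indeed, $\Phi_\rho$ is the determinant of the form
\[
\frac{1+\rho}2\int(g_1+g_2)^2d\xi+\frac{1-\rho}2\int(g_1-g_2)^2d\xi
\]
on $V$, and the first term vanishes on $\{(h,-h):h\in V_1\cap V_2\}$. Extending a basis of this subspace to a basis of $V$ shows that, for some constant $C>0$,
\begin{equation}\label{limit}
(1-\rho)^{-p_0}\,\Phi_\rho(\xi)\to C\,\Phi_1(\xi)\quad\text{as }\rho\to1,\text{ uniformly in }\xi .
\end{equation}
Hence every design with fewer than $\dim(V_1+V_2)$ doses has efficiency tending to $0$ as $|\rho|\to1$. This explains the behaviour of minimally supported designs described in the introduction.

Our first result shows that a compound criterion of the type introduced by L\"auter (1974), with suitable weights on only two correlations, protects against all correlations in between.

\begin{Theorem}\label{two}
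Let $0<r\le1$ and put
\[
s=\sqrt{1-r^2},\qquad \alpha=\frac{3+s}{5+3s},\qquad e_r=1-\frac{r^2}{5+3s}.
\]
If $\xi_r$ maximizes $\alpha\log\Phi_0+(1-\alpha)\log\Phi_r$, then $\eff(\xi_r,\Sigma)\ge e_r^{2q/p}$ for every $\Sigma$ with $|\rho|\le r$. In particular, every maximizer $\xi_1$ of
\begin{equation}\label{crit}
3\log(\det M_1\det M_2)+2\log(\det M_+\det M_\cap)
\end{equation}
satisfies
\[
\eff(\xi_1,\Sigma)\ \ge\ (4/5)^{2q/p}\ \ge\ 4/5\qquad\text{for all }\Sigma .
\]
\end{Theorem}

The criteria are concave, so the usual algorithms and equivalence theorems apply. The case $q=0$ is that of nested models, where we recover the known fact that one design is optimal for all $\Sigma$. The next theorem shows that no other construction has a better guarantee than \eqref{crit}.

\begin{Theorem}\label{sharp}
For all $p_1,p_2\ge1$, $0\le p_0\le\min(p_1,p_2)$ and $\varepsilon>0$ there is a model with these dimensions in which every design $\xi$ satisfies
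\[
\inf_\Sigma\eff(\xi,\Sigma)\le(4/5)^{2q/p}+\varepsilon .
\]
\end{Theorem}

\begin{Remark}\label{bayes}{\rm
Theorem \ref{two} can be combined with a finitely supported prior for $(\theta_1,\theta_2)$. Let $\xi$ maximize the prior mean of $\alpha\log\Phi_0+(1-\alpha)\log\Phi_r$. Then, for every design $\zeta$ and every $\Sigma$ with $|\rho|\le r$, the prior mean of $p^{-1}\log\{\det M(\xi,\Sigma)/\det M(\zeta,\Sigma)\}$ is at least $\log e_r$. So an unknown covariance also costs at most $20\%$ in Bayesian $D$-efficiency. The proof is given at the end of Section 7.1.}
\end{Remark}

\subsection{Many outcomes}

Let $c_m$ be the infimum of $\sup_\xi\inf_\Sigma\eff(\xi,\Sigma)$ over all models with $m$ outcomes. We have just seen that $c_2=4/5$.

\begin{Theorem}\label{many}
We have $c_m\ge1/m$ for all $m$, and
\[
\lim_{m\to\infty}\frac{\log c_m}{\log m}=-1 .
\]
The same limit is obtained if each outcome has only one parameter.
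\end{Theorem}

\begin{Remark}{\rm
The models constructed for Theorems \ref{sharp} and \ref{many} have finite design spaces. They can be transferred to a dose interval by interpolating the $f_i$ linearly between nodes. By convexity, the information at an intermediate dose is then dominated by that of a mixture of the two adjacent nodes, so the bounds remain valid.}
\end{Remark}

\subsection{Rational dose response models}

Now let $\X=[L,R]$. We describe doses on the scale
\[
t=\tfrac12\log\frac{x-L}{R-x}\in[-\infty,\infty],
\]
and we put $Q_\tau(x)=(x-L)+e^{2\tau}(R-x)$ for $\tau\in\R$. The function $Q_0$ is constant, and $x+\vartheta$ is a multiple of $Q_\tau$ for $\tau=\frac12\log\{(L+\vartheta)/(R+\vartheta)\}$.

We call a model \emph{rational with poles} $\tau_1,\dots,\tau_n$ if $\{1,\dots,n\}$ can be split into nonempty sets $I_1,\dots,I_m$ such that $p_i\ge|I_i|$ and
\[
V_i\subset\RR_i=\Big\{P\Big/\prod_{k\in I_i}Q_{\tau_k}\ :\ P\text{ a polynomial},\ \deg P\le|I_i|\Big\}.
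\]
Then $n\le p\le n+m\le2n$. The model is \emph{full} if $V_i=\RR_i$ for all $i$. A polynomial model of degree $l$ is full, with $l$ poles at $0$. The Emax model $\vartheta_0+\vartheta_1x/(x+\vartheta)$ is full, with a double pole. The Michaelis-Menten model has the same double pole, and its space $V_i$ is a hyperplane in $\RR_i$.

\begin{Theorem}\label{absolute}
There is an absolute constant $c>0$ with the following property. For every rational model, with any number of outcomes, the design $\xi$ with density
\[
\frac1{4n}\sum_{k=1}^ne^{-|t-\tau_k|/2}
\]
on the $t$-scale satisfies $\eff(\xi,\Sigma)\ge c$ for all $\Sigma$.
\end{Theorem}

The proof gives only a very small value of $c$, and the point of the theorem is its contrast with Theorem \ref{many}. The next bound is better unless the poles are extremely far apart. It needs only a range for the poles, and so it also covers uncertainty about the nonlinear parameters.

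\begin{Theorem}\label{range}
Let $J\subset\R$ be a compact interval of length $A$.
\begin{itemize}
\item[(a)] Let $\xi_J$ be the design with density $(\pi+A)^{-1}\max_{\tau\in J}\sech(t-\tau)$. For every rational model with poles in $J$ and every $\Sigma$,
\[
\eff(\xi_J,\Sigma)\ge\frac{p}{m+2n}\cdot\frac{\pi}{\pi+A}.
\]
For full models the right hand side exceeds $\pi/\{2(\pi+A)\}$.
\item[(b)] If $A>0$, then for every design the infimum of its efficiency over the full rational models with one outcome and poles in $J$ is at most $2\pi/A$.
\end{itemize}
\end{Theorem}

The bounds $\pi/\{2(\pi+A)\}$ and $\min(1,2\pi/A)$ differ by a factor of at most six. For $J=\{0\}$ the design $\xi_J$ is the arcsine law, which is familiar from polynomial regression [see Kiefer and Studden (1976)]. In general it is the normalized envelope of a family of densities, a construction due to Shtarkov (1987) in coding theory. That robust designs need more and more doses as the parameter range grows was shown by Braess and Dette (2007).

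\section{Active-controlled dose finding trials}

Suppose that a proportion $w$ of the patients receives an active control, and that the others are treated according to $\xi$. The mean outcome under the control has $p_C$ parameters of its own, with a nonsingular information matrix. As in Dette et al.\ (2016), the total information matrix is block diagonal. Its determinant is therefore proportional to $w^{p_C}(1-w)^p\det M(\xi,\Sigma)$, and maximizing over $w$ gives the following result.

\begin{Proposition}\label{control}
The design that assigns the proportion $p_C/(p+p_C)$ to the control and otherwise follows $\xi$ has $D$-efficiency $\eff(\xi,\Sigma)^{p/(p+p_C)}$, whatever the covariance matrix in the control group.
\end{Proposition}

Thus all lower bounds of Section 3 remain valid, with a more favourable exponent. For efficacy-toxicity outcomes and $p_C=2$, the design obtained from \eqref{crit} has efficiency at least $(4/5)^{2q/(p+2)}$. By Theorem \ref{sharp} this bound is again best possible.

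\section{Examples}

\begin{Example}{\rm
Table \ref{tab} lists the guarantees for the combinations of models considered by Dette et al.\ (2016). They hold for every dose range and every covariance matrix. When both curves are nonlinear, their values of $\vartheta$ are assumed to differ. For two polynomial models we have $q=0$, and the efficiency is $1$.}
\end{Example}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
models & $p$ & $q$ & no control & active control\\ \hline
linear and Emax & 5 & 1 & 0.914 & 0.938\\
quadratic or Emax, and Emax & 6 & 2 & 0.861 & 0.894\\
quadratic or Emax, and Michaelis-Menten & 5 & 2 & 0.836 & 0.880\\
linear or Michaelis-Menten, and Michaelis-Menten & 4 & 2 & 0.800 & 0.861\\ \hline
\end{tabular}
\caption{\it Lower bounds for the $D$-efficiency of the design maximizing \eqref{crit}, rounded down.}\label{tab}
\end{table}

\begin{Example}{\rm
Example 5.3 of Dette et al.\ (2016), from which the efficiency $0.34$ is quoted, combines a quadratic and an Emax model. Here $V_1+V_2$ consists of the functions $P(x)/(x+\vartheta)^2$ with $\deg P\le4$ and has dimension five. The designs reported there use three or four doses, so by \eqref{limit} each of them has efficiency tending to $0$ as $|\rho|\to1$.

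One more dose is enough to prevent this. Products of functions in $V_1+V_2$ span the space of all $P(x)/(x+\vartheta)^4$ with $\deg P\le8$, which contains the constants. By Gaussian quadrature, the matrix $M_+$ of any design is therefore reproduced by at most five doses. Hence $\xi_1$ can be chosen with exactly five doses. With one quarter of the patients on the control, its efficiency is at least $0.894$ for all correlations. If $|\rho|\le0.9$ is known, the design $\xi_{0.9}$ raises the guarantee to $0.933$.}
\end{Example}

\begin{Example}{\rm
Consider any number of outcomes on the dose range $[0,R]$, each following a linear, quadratic or Emax model. Suppose we know only that every ED$_{50}$ is at least $R/100$. Then $J=[-\frac12\log101,0]$ and $p/(m+2n)\ge3/5$. The single design $\xi_J$ has efficiency at least $0.34$ for all these models, all such parameter values and all covariance matrices.}
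\end{Example}

\section{Conclusions and further research}

For two outcomes, the worst-case cost of an unknown covariance is now known exactly, and it is attained by a criterion that involves only four univariate determinants. For many outcomes the cost can grow almost linearly in their number, but it stays bounded for rational dose response models.

Several questions remain open. We do not know $c_m$ for $m\ge3$, nor the best constant in Theorem \ref{absolute}. We do not claim that $e_r$ is best possible for $r<1$. All results concern the $D$-criterion and outcomes with separate parameters, and other criteria or shared parameters would need new arguments.

\section{Appendix}

\subsection{Proof of Theorem \ref{two}}

Put $\beta=1-\alpha$ and $\xi=\xi_r$. A maximizer exists by compactness, and the maximum is finite because some design has a nonsingular matrix $M_+$. Hence $M_1$ and $M_2$ are nonsingular at $\xi$, and so is $M_+$ if $r=1$.

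{\it Canonical variables.} Take an $L^2(\xi)$-orthonormal basis of $V_1\cap V_2$, and apply the singular value decomposition to its orthogonal complements in $V_1$ and $V_2$. This gives orthonormal bases $(u_i)$ of $V_1$ and $(v_j)$ of $V_2$ with $\int u_iv_jd\xi=c_i\delta_{ij}$ and $0\le c_i\le1$. There are $p_0$ common pairs with $u_i=v_i$, a set $K$ of $q$ further pairs, and $|p_1-p_2|$ unpaired functions. For $i\in K$ we have $rc_i<1$; when $r=1$ this follows from the nonsingularity of $M_+$. A change of bases multiplies each $\Phi_\rho$ by a constant, so we may work in these bases.

Let $\zeta$ be any design. For $i\in K$ write
\[
a_i=\int u_i^2d\zeta,\qquad b_i=\int v_i^2d\zeta,\qquad \int u_iv_i\,d\zeta=\gamma_i\sqrt{a_ib_i},\qquad|\gamma_i|\le1 .
\]
Let $\omega_1,\dots,\omega_{p-2q}$ be the squared $L^2(\zeta)$-norms of the remaining basis functions, where each common function is listed twice.

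At $\xi$, all matrices in the criterion are block diagonal with blocks of size at most two. The derivative of the criterion in the direction $\zeta-\xi$ is therefore $T-p$, both for $r<1$ and for $r=1$, where
\[
T=\sum_{i\in K}T_i+\sum_l\omega_l,\qquad
T_i=\alpha(a_i+b_i)+\beta\,\frac{a_i+b_i-2r^2c_i\gamma_i\sqrt{a_ib_i}}{1-r^2c_i^2}.
\]
Optimality of $\xi$ gives $T\le p$. Moreover,
\begin{equation}\label{Ti}
T_i\ge2\sqrt{a_ib_i}\;h(c_i,\gamma_i),\qquad\text{where }\ h(c,\gamma)=\alpha+\beta\,\frac{1-r^2c\gamma}{1-r^2c^2}.
\end{equation}
The determinant of a nonnegative definite matrix is at most the product of the determinants of its diagonal blocks (Fischer's inequality). At $\xi$ there is equality, and so for $|\rho|<1$
\begin{equation}\label{fischer}
\frac{\Phi_\rho(\zeta)}{\Phi_\rho(\xi)}\le\prod_{i\in K}a_ib_i\,\frac{1-\rho^2\gamma_i^2}{1-\rho^2c_i^2}\ \prod_l\omega_l .
\end{equation}

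{\it A scalar inequality.} We claim that, for $0\le c\le1$ with $rc<1$ and for $|\gamma|\le1$,
\begin{equation}\label{scalar}
e_r^2\,\frac{1-\rho^2\gamma^2}{1-\rho^2c^2}\le h(c,\gamma)^2\qquad(|\rho|\le r).
\end{equation}
The left hand side is monotone in $\rho^2$, so it suffices to treat $\rho=0$ and $\rho=r$. Put $y=rc$ and $z=r\gamma$. Direct calculation shows that
\[
e_r=1-\beta(1-s)/2\qquad\text{and}\qquad e_r^2=1-\alpha^2r^2 .
\]
For $\rho=0$ we use
\[
2(1-yr)-(1+s)(1-y^2)=\big(y\sqrt{1+s}-\sqrt{1-s}\big)^2\ge0 .
\]
Since $yz\le yr$, this gives $h\ge\alpha+\beta(1+s)/2=e_r$.

For $\rho=r$ write $(1-y^2)h=F-Gz$ with $F=1-\alpha y^2$ and $G=\beta y$. Then
\[
(F-Gz)^2-(F^2-G^2)(1-z^2)=(Fz-G)^2\ge0,\qquad F^2-G^2=(1-y^2)(1-\alpha^2y^2).
\]
Hence $(1-y^2)h^2\ge(1-\alpha^2y^2)(1-z^2)\ge e_r^2(1-z^2)$, which proves \eqref{scalar}.

{\it Conclusion.} Combining \eqref{Ti}--\eqref{scalar} with the arithmetic-geometric mean inequality, we obtain
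\begin{equation}\label{final}
\frac{\Phi_\rho(\zeta)}{\Phi_\rho(\xi)}\le e_r^{-2q}\prod_{i\in K}(T_i/2)^2\prod_l\omega_l\le e_r^{-2q}\,(T/p)^p\le e_r^{-2q}.
\end{equation}
This is the assertion. For $r=1$ we have $\alpha=3/5$ and $e_1=4/5$, and $2q\le p$ always holds.

In the setting of Remark \ref{bayes}, the first two inequalities in \eqref{final} hold at each support point of the prior. Optimality shows that the prior mean of $T$ is at most $p$. Taking logarithms and applying Jensen's inequality proves the remark. \hfill$\Box$

\subsection{Proof of Theorem \ref{sharp}}

Let $\X$ consist of points $x_i,y_i$ $(i=1,\dots,q)$, of $p_0$ common points, and of $|p_1-p_2|$ extra points. For $0<\delta<1$, let $V_1$ be spanned by the functions $1_{x_i}+\delta1_{y_i}$ and $V_2$ by the functions $1_{x_i}-\delta1_{y_i}$. Add the indicators of the common points to both spaces, and those of the extra points to the space that is to be larger. For a design with weights $w$, put $\Pi(w)=\prod_{\rm common}(pw/2)^2\prod_{\rm extra}(pw)$. Up to constant factors,
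\[
\Phi_0=\Pi(w)\prod_i(w_{x_i}+\delta^2w_{y_i})^2,\qquad\Phi_1=\Pi(w)\prod_iw_{x_i}w_{y_i}.
\]
As $\delta\to0$, the efficiency at $\rho=0$ converges uniformly in $w$ to
\[
E_0=\Big\{\Pi(w)\prod_i(pw_{x_i}/2)^2\Big\}^{1/p}.
\]
For every $\delta$, it follows from \eqref{limit} that the efficiency converges as $\rho\to1$ to
\[
E_1=\Big\{\Pi(w)\prod_i(pw_{x_i})(pw_{y_i})\Big\}^{1/p}.
\]
Now $\min(E_0,E_1)\le E_0^{3/5}E_1^{2/5}$. This monomial is maximal when the weights are proportional to its exponents, that is, for $pw=8/5$ at $x_i$, $2/5$ at $y_i$, $2$ at the common points and $1$ at the extra points. For these weights $E_0=E_1=(4/5)^{2q/p}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{many}}

{\it Lower bound.} Let $\xi$ be $D$-optimal for a single outcome with regression space $V_+=V_1+\dots+V_m$. Multiplication by $\Sigma^{-1/2}$ maps $V_+^m$ onto itself. So for every $\Sigma$, the sensitivity function of $V_+^m$ is $m$ times that of $V_+$ and is at most $m\dim V_+\le mp$. Since $V\subset V_+^m$, \eqref{atwood} gives $c_m\ge1/m$.

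For the upper bound we construct $m^{1-o(1)}$ covariance matrices that require almost disjoint sets of doses. The disjointness comes from the strict convexity of a Euclidean norm, as in the construction of Behrend (1946).

{\it Step 1: disjoint sets of minimizers.} Fix integers $j,\ell\ge1$ and let $N$ be a large integer. Let $P$ be the smallest odd integer that is at least $N^{j+3}$, and let $\Gamma=\Z_P^j\times\Z_P^\ell$. We represent $\gamma=(u,v)\in\Gamma$ by integers in $(-P/2,P/2)$ and put
\[
W(\gamma)=|u|^2+\lambda|v|^2,\qquad\lambda=j^2\ell N^2 .
\]
Consider the $K=N^{j\ell}$ matrices $B\in\{0,\dots,N-1\}^{\ell\times j}$, with rows $b_1,\dots,b_\ell$. Their operator norms satisfy $\|B\|^2\le j\ell N^2$. Each of them defines a surjective homomorphism
\[
\pi_B:\Gamma\to\Z_P^j,\qquad\pi_B(u,v)=u+B^Tv,
\]
which has $S=P^j$ fibres. Call $\gamma$ a \emph{leader} for $B$ if it minimizes $W$ in its fibre.

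The points $(u\mp b_i,v\pm e_i)$, where $e_i$ is the $i$th unit vector, lie in the fibre of $(u,v)$. Reduction modulo $P$ does not increase $W$. Hence every leader satisfies
\begin{equation}\label{leader}
|\lambda v_i-\langle b_i,u\rangle|\le(|b_i|^2+\lambda)/2\le\lambda,\qquad i=1,\dots,\ell .
\end{equation}
Call $(u,v)$ \emph{separated} if $|\langle b,u\rangle|>2\lambda$ for all nonzero $b\in\Z^j$ with $|b|_\infty<N$. By \eqref{leader}, a separated point is a leader for at most one $B$. Thus the sets $\Gamma_B$ of separated leaders are pairwise disjoint.

{\it Step 2: most leaders are separated.} Call a fibre \emph{good} if all its leaders are separated. Let $(u,v)$ be a leader and consider $y=u+B^Tv$ as a vector in $\Z^j$. Comparison with the point $(y\bmod P,0)$ gives $\lambda|v|^2\le jP^2/4$. Hence $|B^Tv|\le P/2$ and $y\in[-P,P]^j$.

By \eqref{leader}, $v=Bu/\lambda+v'$ with $|v'|_\infty\le1$. Therefore $y=Hu+B^Tv'$, where $H=I+B^TB/\lambda$ satisfies $I\le H\le2I$. If $(u,v)$ is not separated, there is a nonzero $b\in\Z^j$ with $|b|_\infty<N$ and
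\[
|\langle H^{-1}b,y\rangle|\le2\lambda+|b|\,\|B\|\sqrt\ell\le3\lambda .
\]
Some coordinate of $H^{-1}b$ has modulus at least $1/(2\sqrt j)$. So for each of the at most $(2N)^j$ vectors $b$, at most $(2P+1)^{j-1}(12\lambda\sqrt j+1)$ points $y$ satisfy this inequality. The proportion of fibres that are not good is therefore at most some $\delta_N=O(N^{j+2}/P)=O(1/N)$, uniformly in $B$.

{\it Step 3: the model.} There are $m_0=|\Gamma|$ outcomes, indexed by $t\in\Gamma$, and the design space is $\Gamma$. With $\varepsilon=1/K$, outcome $t$ has the single regression function
\[
f_t(\gamma)=\varepsilon^{W(\gamma)/2}\big\{\cos(2\pi\langle t,\gamma\rangle/P)+\sin(2\pi\langle t,\gamma\rangle/P)\big\}.
\]
For a design $w$ let $G(w)=(\sum_\gamma w_\gamma f_t(\gamma)f_{t'}(\gamma))_{t,t'}$. Then $M(w,\Sigma)=\Sigma^{-1}\circ G(w)$, where $\circ$ is the entrywise product. If $w$ is symmetric under $\gamma\mapsto-\gamma$, then
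\[
G(w)_{tt'}=\sum_\gamma w_\gamma\,\varepsilon^{W(\gamma)}\exp\big(2\pi i\langle t-t',\gamma\rangle/P\big).
\]
Let $A_B$ have entry $1$ if $t-t'$ lies in the subgroup $\{(a,Ba):a\in\Z_P^j\}$, and entry $0$ otherwise. This matrix is nonnegative definite. Note that $\langle(a,Ba),\gamma\rangle=\langle a,\pi_B\gamma\rangle$. So for symmetric $w$ the matrix $A_B\circ G(w)$ consists of $m_0/S$ identical diagonal blocks, each diagonalized by the characters of $\Z_P^j$, and
\begin{equation}\label{circ}
\det\{A_B\circ G(w)\}^{1/m_0}=\prod_{y\in\Z_P^j}\Big(S\sum_{\pi_B\gamma=y}w_\gamma\,\varepsilon^{W(\gamma)}\Big)^{1/S}.
\end{equation}
Let $W_y$ be the minimum of $W$ on the fibre over $y$. The design that spreads mass $1/S$ uniformly over the leaders of each fibre is symmetric. It gives \eqref{circ} the positive value $\prod_y\varepsilon^{W_y/S}$. In particular, the efficiency of any design for $\Sigma^{-1}=A_B+\delta I$ converges as $\delta\to0$ to the efficiency computed with $A_B$.

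{\it Step 4: every design fails for some $B$.} Let $w$ be any design and $\bar w$ its symmetrization. Then $G(w)\le2G(\bar w)$, and this inequality is preserved by the entrywise product with $A_B$. By Step 1 we can choose $B$ with $\bar w(\Gamma_B)\le1/K$. Put
\[
z_y=\sum_{\pi_B\gamma=y}\bar w_\gamma\,\varepsilon^{W(\gamma)-W_y}.
\]
The sum of all $z_y$ is at most $1$. Since $W$ takes integer values, the sum over the good fibres is at most $\bar w(\Gamma_B)+\varepsilon\le2/K$. Let $g\ge1-\delta_N$ be the proportion of good fibres. We apply the arithmetic-geometric mean inequality to the good fibres and to the others separately. The efficiency of $w$ for $A_B$ is then at most
\[
2\prod_y(Sz_y)^{1/S}\le2\Big(\frac{2}{Kg}\Big)^{g}\Big(\frac1{1-g}\Big)^{1-g}\le8K^{-(1-\delta_N)} .
\]

Given a large $m$, choose $N$ maximal with $m_0\le m$. Since $m_0\sim N^{(j+3)(j+\ell)}$, we have $m_0/m\to1$. Add $m-m_0$ outcomes with constant regression function, uncorrelated with all others. This raises the efficiencies above to the power $m_0/m$. Hence
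\[
\limsup_{m\to\infty}\frac{\log c_m}{\log m}\le-\frac{j\ell}{(j+3)(j+\ell)} .
\]
Taking $\ell=j^2$ and letting $j\to\infty$ completes the proof. \hfill$\Box$

\subsection{Proof of Theorems \ref{absolute} and \ref{range}}

Fix $\Sigma$ and write $|v|^2=v^*\Sigma^{-1}v$ for real or complex $m$-vectors. We regard the elements of $\RR=\RR_1\times\dots\times\RR_m$ as continuous functions of $t\in[-\infty,\infty]$. For a measure $\mu$ with a positive density and a linear map $\Lambda:\RR\to\R^m$, let
\[
\|\Lambda g\|_\mu^2=\sum_j|\Lambda g_j|^2,
\]
where $(g_j)$ is an orthonormal basis of $\RR$ for $\int|g|^2d\mu$. Here $g$ is a dummy variable, and $\|\Lambda g\|_\mu$ is the Hilbert-Schmidt norm of $\Lambda$. If $\mu\ge C\mu'$, then $\|\Lambda g\|_\mu^2\le\|\Lambda g\|^2_{\mu'}/C$. Finally, let
\[
\nu_y(dt)=\pi^{-1}\sech(t-y)\,dt,\qquad\bar g(y)=\int g\,d\nu_y .
\]
The bounds in the following lemma do not involve $\Sigma$. They rest on a trace identity that is classical in the theory of matrix Blaschke products [see Potapov (1960)], and which we derive for completeness.

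\begin{Lemma}\label{lem}
Let the sets $I_i$ be arbitrary, possibly empty. For $t,y\in\R$,
\begin{gather*}
\|g(t)\|_{\nu_y}^2-m=\|g(t)-\bar g(y)\|_{\nu_y}^2\le2\sum_k\frac{\sech(t-\tau_k)}{\sech(t-y)},\\
\|\bar g'(y)\|_{\nu_y}^2\le\frac12\sum_k\sech^2\Big(\frac{y-\tau_k}2\Big).
\end{gather*}
\end{Lemma}

{\it Proof.} Put $z=(e^y-ie^t)/(e^y+ie^t)$ and $a_k=\tanh\{(y-\tau_k)/2\}$. Under $\nu_y$ the point $z$ is uniformly distributed on a half of the unit circle. Substitution gives
\begin{equation}\label{poisson}
\frac{1-a_k^2}{|1-a_kz|^2}=\frac{\sech(t-\tau_k)}{\sech(t-y)},
\end{equation}
and shows that $\RR_i$ consists of the functions $P(\re z)/\prod_{k\in I_i}|1-a_kz|^2$ with $\deg P\le|I_i|$.

Let $\mathcal K_i$ be the space of functions $P(z)/\prod_{k\in I_i}(1-a_kz)$ with real $P$ of degree less than $|I_i|$. Equip $\mathcal K=\mathcal K_1\times\dots\times\mathcal K_m$ with the norm for which $\|h\|^2$ is the mean of $|h|^2$ over the circle. The map
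\[
(g_0,h)\mapsto g=g_0+\sqrt2\,\re\{zh(z)\}
\]
is an isometry from $\R^m\oplus\mathcal K$ into $\RR\subset L^2(\nu_y)$. It is onto because the dimensions agree, and $g_0=\bar g(y)$.

The backward shift $h\mapsto\{h(z)-h(0)\}/z$ maps $\mathcal K$ into itself. Adding one pole at a time gives a chain of invariant subspaces, from which one reads off that its eigenvalues are the $a_k$. Let $T$ be its matrix in an orthonormal basis $(h_j)$, and let $C$ be the matrix of $h\mapsto\Sigma^{-1/2}h(0)$. Then $C^TC=I-T^TT$, and the columns of $C(I-zT)^{-1}$ are the vectors $\Sigma^{-1/2}h_j(z)$. For $|z|=1$ and $X=I-zT$ we have $I-T^TT=X+X^*-X^*X$. Therefore
\[
\sum_j|h_j(z)|^2=\tr\{X^{-1}+(X^*)^{-1}-I\}=\sum_k\frac{1-a_k^2}{|1-a_kz|^2}.
\]
Together with \eqref{poisson}, this proves the first assertion.

By \eqref{poisson}, $\bar g(y')$ is a Poisson integral and equals $g_0+\sqrt2\,a\,h(a)$, where $a=\tanh\{(y-y')/2\}$. Hence $\bar g'(y)=-h(0)/\sqrt2$. The second assertion follows from Schur's inequality $\tr T^TT\ge\sum_ka_k^2$, which gives $\sum_j|h_j(0)|^2\le\sum_k(1-a_k^2)$. \hfill$\Box$

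\medskip
{\it Proof of Theorem \ref{range}.} (a) Given $t$, let $y$ be the point of $J$ nearest to $t$. Then $\xi_J\ge\pi(\pi+A)^{-1}\nu_y$, and $\sech(t-\tau_k)\le\sech(t-y)$ for all $k$. By Lemma \ref{lem}, the sensitivity function of $\xi_J$ at $t$ is at most $(m+2n)(\pi+A)/\pi$. This extends to $t=\pm\infty$ by continuity, and \eqref{atwood} gives the assertion.

(b) We use Szeg\H o's theorem in the following form [see Szeg\H o (1975), Chapter XII, and Simon (2005), Chapter 13]. Suppose the absolutely continuous part of a probability measure on $[-1,1]$ has density $w$ with respect to the arcsine law $\nu$. Then the ratio of its moment determinant of order $n+1$ to that of $\nu$, raised to the power $1/(n+1)$, converges to $\exp\int\log w\,d\nu$.

Consider the full model with $n$ poles at $\tau\in J$. In the variable $\re z$ with $y=\tau$, it is polynomial regression of degree $n$, and $\nu_\tau$ is the arcsine law. Let $\psi$ be the Lebesgue density on the $t$-scale of the absolutely continuous part of the given design. The optimal design is at least as good as $\nu_\tau$. So the upper limit of the efficiency as $n\to\infty$ is at most $\exp\chi(\tau)$, where
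\[
\chi(\tau)=\int\log\frac{\psi(t)}{\pi^{-1}\sech(t-\tau)}\,\nu_\tau(dt)=\log(2\pi)+\int\log\psi\,d\nu_\tau .
\]
The average of the measures $\nu_\tau$ over $\tau\in J$ has a density $\varphi\le1/A$. By Jensen's inequality, $\int\varphi\log\psi\le\int\varphi\log\varphi\le-\log A$. Hence $\inf_{\tau\in J}\chi(\tau)\le\log(2\pi/A)$. \hfill$\Box$

\medskip
{\it Proof of Theorem \ref{absolute}.} Order the poles as $\tau_1\le\dots\le\tau_n$, and put $\mu=n\xi$ and $H(y)=\sum_ke^{-|y-\tau_k|/2}$. The inequality $\sech u\le2e^{-|u|/2}$ and the triangle inequality give
\begin{equation}\label{dom}
3\mu\ge H(y)\,\nu_y\quad(y\in\R),\qquad3\mu\ge\sum_k\nu_{\tau_k}.
\end{equation}
For $I\subset\{1,\dots,n\}$, let $\RR^I\subset\RR$ be the subspace obtained by keeping only the poles with index in $I$. It has codimension $n-|I|$. Let $D(y)$ be the distance from $y$ to these poles. By Lemma \ref{lem} and \eqref{dom}, the norms computed on $\RR^I$ satisfy
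\[
\|g(t)-\bar g(t)\|_\mu^2\le12,\qquad\|\bar g'(y)\|_\mu^2\le6e^{-D(y)/2}.
\]
Integrating the square root of the second bound, we find
\begin{equation}\label{gap}
\|\bar g(y)-\bar g(y')\|_\mu\le8\sqrt6\quad\text{if no $\tau_k$ with $k\in I$ lies strictly between $y$ and $y'$.}
\end{equation}

Let $\zeta$ be any design and let $\kappa\ge1$. Assign to each $t$ the index $k(t)$ of a nearest pole, with $k(-\infty)=1$ and $k(\infty)=n$. For a set $E$ of indices put $Z(E)=n\zeta\{t:k(t)\in E\}$. Let $U$ be the union of all intervals $E$ of indices with $Z(E)>\kappa|E|$. Some subfamily of these intervals covers $U$ with overlap at most two, so $|U|\le2n/\kappa$.

Partition $\{1,\dots,n\}$ into blocks, namely the maximal intervals in $U$ and the single indices outside $U$. Every block $E$ satisfies $Z(E)\le2\kappa|E|$. This is clear for an index outside $U$ and for $E=\{1,\dots,n\}$. For any other block, adjoin a neighbouring index outside $U$ to obtain $Z(E)\le\kappa(|E|+1)$.

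Let $I$ be the complement of $U$, and let $E(t)$ be the block containing $k(t)$. For $l\in E(t)$, we apply \eqref{gap} between $t$ and $\tau_{k(t)}$, and again between $\tau_{k(t)}$ and $\tau_l$. This shows that on $\RR^I$
\[
\|g(t)-\bar g(\tau_l)\|_\mu^2\le(\sqrt{12}+16\sqrt6)^2\le2000,
\]
and by continuity the bound also holds for $t=\pm\infty$. Hence the quadratic form
\[
\mathcal E(g)=n\int\frac1{|E(t)|}\sum_{l\in E(t)}|g(t)-\bar g(\tau_l)|^2\,d\zeta(t)
\]
on $\RR^I$ has trace at most $2000n$ relative to $\int|g|^2d\mu$. So at most $n/\kappa$ of its eigenvalues exceed $2000\kappa$. By Jensen's inequality and \eqref{dom},
\[
n\int|g|^2d\zeta\le4\kappa\sum_{l=1}^n|\bar g(\tau_l)|^2+2\mathcal E(g)\le12\kappa\int|g|^2d\mu+2\mathcal E(g).
\]
Therefore $\int|g|^2d\zeta\le4012\,\kappa\int|g|^2d\xi$ on a subspace of $\RR$ of codimension at most $3n/\kappa$.

For $1\le j\le p$ take $\kappa=4n/j$, which is at least $1$. The codimension is then less than $j$. By the minimax principle, the $j$th largest eigenvalue of $M(\xi,\Sigma)^{-1}M(\zeta,\Sigma)$ is at most $16048\,n/j$. Since $(p!)^{1/p}\ge p/e\ge n/e$, the geometric mean of these eigenvalues is at most $16048\,e$. The theorem follows with $c=10^{-5}$. \hfill$\Box$

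\section*{References}
\begin{small}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Atwood, C.~L. (1969). Optimal and efficient designs of experiments. {\it Ann. Math. Statist.} 40, 1570--1602.
\item Behrend, F.~A. (1946). On sets of integers which contain no three terms in arithmetical progression. {\it Proc. Natl. Acad. Sci. USA} 32, 331--332.
\item Bischoff, W. (1993). On $D$-optimal designs for linear models under correlated observations with an application to a linear model with multiple response. {\it J. Statist. Plann. Inference} 37, 69--80.
\item Braess, D. and Dette, H. (2007). On the number of support points of maximin and Bayesian optimal designs. {\it Ann. Statist.} 35, 772--792.
\item Chang, F.-C., Huang, M.-N.~L., Lin, D.~K.~J. and Yang, H.-C. (2001). Optimal designs for dual response polynomial regression models. {\it J. Statist. Plann. Inference} 93, 309--322.
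\item Dette, H. (1997). Designing experiments with respect to `standardized' optimality criteria. {\it J. Roy. Statist. Soc. B} 59, 97--110.
\item Dette, H., Kettelhake, K., Schorning, K., Wong, W.~K. and Bretz, F. (2016). Optimal designs for active controlled dose finding trials with efficacy-toxicity outcomes. arXiv:1601.00797.
\item Draper, N.~R. and Hunter, W.~G. (1966). Design of experiments for parameter estimation in multiresponse situations. {\it Biometrika} 53, 525--533.
\item Fedorov, V.~V. (1972). {\it Theory of Optimal Experiments}. Academic Press, New York.
\item Gao, L.~L. and Zhou, J. (2019). Minimax $D$-optimal designs for multivariate regression models with multi-factors. arXiv:1910.00745.
\item Kiefer, J. and Studden, W.~J. (1976). Optimal designs for large degree polynomial regression. {\it Ann. Statist.} 4, 1113--1123.
\item Krafft, O. and Schaefer, M. (1992). $D$-optimal designs for a multivariate regression model. {\it J. Multivariate Anal.} 42, 130--140.
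\item L\"auter, E. (1974). Experimental design in a class of models. {\it Math. Operationsforsch. Statist.} 5, 379--398.
\item Potapov, V.~P. (1960). The multiplicative structure of $J$-contractive matrix functions. {\it Amer. Math. Soc. Transl. (2)} 15, 131--243.
\item Shtarkov, Yu.~M. (1987). Universal sequential coding of single messages. {\it Problems Inform. Transmission} 23, 175--186.
\item Simon, B. (2005). {\it Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2. American Mathematical Society, Providence.
\item Soumaya, M., Gaffke, N. and Schwabe, R. (2015). Optimal design for multivariate observations in seemingly unrelated linear models. {\it J. Multivariate Anal.} 142, 48--56.
\item Szeg\H o, G. (1975). {\it Orthogonal Polynomials}, 4th edition. American Mathematical Society, Providence.
\item Wijesinha, M.~C. and Khuri, A.~I. (1987). The sequential generation of multiresponse $D$-optimal designs when the variance-covariance matrix is not known. {\it Comm. Statist. Simulation Comput.} 16, 239--259.
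\item Wong, W.~K., Yin, Y. and Zhou, J. (2019). Optimal designs for multi-response nonlinear regression models with several factors via semidefinite programming. {\it J. Comput. Graph. Statist.} 28, 61--73.
\end{list}
\end{small}
\end{document}
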